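\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Mn}{M$^\natural$}
\newcommand{\Lift}{\textsc{Lift}}

\begin{document}

\title{Describing and optimizing over all stable outcomes in markets that mix the marriage and assignment models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eriksson and Karlander joined the marriage model and the assignment game in one market. The known algorithms for this market and its extensions find a single stable outcome. We describe the whole stable set, allowing any legal wage range on each contract and any gross substitutes valuation for each employer. The strongly stable outcomes fall into pieces. Each piece comes from an ordinary market with free wages, and the pieces are indexed by the ideals of a small poset, as stable marriages are. We construct the poset, and optimize any linear function of the matching and the payoffs, in polynomial time. Under a non-degeneracy condition the same holds for all stable outcomes. With indivisible money and pair-specific linear utilities, the optimization problem is NP-hard.

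\medskip\centerline{\bf R\'esum\'e}

Nous d\'ecrivons les r\'esultats stables d'un march\'e o\`u coexistent salaires fixes et salaires n\'egociables. Ils forment des morceaux poly\'edriques, index\'es par les id\'eaux d'un petit ensemble ordonn\'e. Nous en d\'eduisons un algorithme polynomial pour optimiser toute fonction lin\'eaire du couplage et des gains.
\end{abstract}

\noindent
{\bf Keywords.} stable matching, assignment game, gross substitutes, lattice, rotation poset, submodular function

\section{Introduction}
The theory of two-sided matching grew from two models. In the marriage model of Gale and Shapley (1962), no money changes hands. In the assignment game of Shapley and Shubik (1972), partners divide their joint product as they please. The two behave so much alike that Roth and Sotomayor (1990) asked for the reason.

Eriksson and Karlander (2000) answered with the RiFle game, in which rigid and flexible agents meet in one market. They showed that a stable outcome exists, and that in a non-degenerate game the stable outcomes form a lattice whose top can be computed. Later work gave faster algorithms and much wider models, notably that of Fujishige and Tamura (2007).

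The likeness between the old models goes beyond existence and the lattice property. In each of them the \emph{whole} stable set has a short description, and one can optimize over it in polynomial time. The two descriptions look unrelated: one is a family of ideals in a poset, and the other is a polyhedron. In a mixed market the stable set can be a disconnected union of exponentially many polyhedra. We know of no earlier polynomial algorithm, even for the RiFle game, that decides whether a given pair is matched in some stable outcome, or that finds the stable outcome of greatest total welfare. The second problem matters because, once some wages are fixed, stable outcomes differ in welfare and the best one need not lie at either end of the lattice.

This paper solves these problems, in a model that also covers minimum wages, wage caps and the employers of Kelso and Crawford (1982). The two old descriptions turn out to be two layers of one description. The outer layer records which wage regulations are binding, and it has the structure of a marriage market. Once this is fixed, the inner layer is a market with freely transferable utility. The optimum of the inner layer is a submodular function of the outer layer, and this leads to a polynomial algorithm.

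\section{The old models and the general model}

\subsection{The marriage model}
Men and women rank each other strictly. A matching is stable if no two people prefer each other to their partners. Irving and Leather (1986) showed that the stable matchings correspond to the ideals (downward closed subsets) of a poset of \emph{rotations}. They also showed that every poset arises in this way from a market of polynomial size. Irving, Leather and Gusfield (1987) used the poset to optimize over stable matchings, and Rothblum (1992) described their convex hull.

\subsection{The assignment game}
Employer $p_i$ and worker $q_j$ can produce $\alpha_{ij}$ and divide it freely. Every matching of maximal total product is compatible with every stable payoff. The stable payoffs form a polyhedron, so optimizing over them is a linear program.

\subsection{A market with regulated wages}
Let $P$ be a set of employers, $Q$ a set of workers, and $E$ a set of $m$ \emph{contracts}. Each contract $e$ joins one employer to one worker and has a range $[l_e,h_e]$ of legal wages. For an agent $k$ and a set $X\subseteq E$, let $X_k$ be the set of contracts in $X$ that involve $k$.

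Agent $k$ has a valuation $f_k$ on the subsets of $E_k$, with values in $\mathbb Z\cup\{-\infty\}$ and $f_k(\emptyset)=0$. It equals $-\infty$ on every set that contains two contracts of the same worker. We assume that $f_k$ is \emph{\Mn-concave}: whenever $f_k(X)$ and $f_k(Y)$ are finite and $e\in X\setminus Y$, there is $e'\in (Y\setminus X)\cup\{0\}$ with
\[
f_k(X)+f_k(Y)\le f_k(X-e+e')+f_k(Y+e-e').
\]
Adding or removing the symbol $0$ means doing nothing. This is the gross substitutes condition (Fujishige and Yang 2003), and it holds automatically for an agent who takes at most one contract. Valuations are given by value oracles, and the bounds $l_e,h_e$ are integers. ``Polynomial'' refers to $m$ and the binary length of the numbers.

In the RiFle game every agent takes at most one contract. The worker values it at $0$ and the employer at $\alpha_{ij}$. A rigid pair has $l_e=h_e$. A flexible pair has a range so wide that its endpoints play no part. Since a pair may have several contracts, we can also let its set of legal wages be any finite union of closed intervals.

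\subsection{A first example}\label{sc:ex}
In the following market the diagonal pairs divide $10$ freely, while the other two pairs must take the payoffs shown.
\begin{center}
\begin{tabular}{c|c|c|}
 & $q_1$ & $q_2$\\ \hline
$p_1$ & 10 & (6,6)\\ \hline
$p_2$ & (8,8) & 10\\ \hline
\end{tabular}
\end{center}
Write $u_i$ and $v_j$ for the payoffs of $p_i$ and $q_j$. The diagonal matching is stable if $u_1\ge6$ or $v_2\ge6$, and also $u_2\ge 8$ or $v_1\ge8$. This gives two rectangles: $v_1\le4$, $v_2\le2$, and $v_1\ge8$, $v_2\ge6$. The other perfect matching is stable too, and it gives an isolated point between them. That point has total welfare $28$. Both ends of the lattice have only $20$.

\subsection{Stability}
For a vector $s$, write $s(X)=\sum_{e\in X}s_e$.

\begin{defi}
An \emph{outcome} is a set $X\subseteq E$ with every $f_k(X_k)$ finite, called the \emph{matching}, together with legal wages $s$ on $X$. The \emph{payoff} $\pi_k$ is $f_k(X_k)+s(X_k)$ for a worker and $f_k(X_k)-s(X_k)$ for an employer.

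A \emph{deviation} consists of an employer $p$, a set $Y\subseteq E_p$ and legal wages on $Y$. Its members are $p$ and the workers of $Y$. An outcome in which no worker has a negative payoff is
\begin{itemize}
\item \emph{stable} if there is no deviation in which $p$ gains and each worker either gains or keeps his contract and wage;
\item \emph{strongly stable} if there is no deviation in which no member loses and some member gains.
\end{itemize}
\end{defi}

For the RiFle game these are the two notions used by Eriksson and Karlander. The strongly stable outcomes form the core under weak domination, studied by Roth and Sotomayor (1996). This set may be empty, and it need not be closed.

\section{Summary of results}
Without any assumption on ties, we prove the following.
\begin{enumerate}
\item The strongly stable outcomes are a union of pieces. Each piece consists of the competitive equilibria of a market with free wages that lie in a box (Proposition \ref{pr:piece}).
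\item The pieces are indexed by the ideals of a poset with at most $2m$ elements. In polynomial time we construct this poset or find that no strongly stable outcome exists (Theorem \ref{th:poset}).
\item Any linear function of the matching and the payoffs can be optimized over the strongly stable outcomes in polynomial time (Theorem \ref{th:opt}).
\end{enumerate}
The third item is the main result. We then pass to ordinary stability and to utility functions.
\begin{enumerate}\setcounter{enumi}{3}
\item In a non-degenerate market, the stable set is the closure of the strongly stable set, and we can optimize over it in polynomial time (Theorem \ref{th:nondeg}).
\item If money is indivisible and its utility varies between pairs, optimization is NP-hard (Theorem \ref{th:hard}).
\end{enumerate}

\subsection{A comparison with earlier approaches}
Our model is essentially the many-to-one case of that of Fujishige and Tamura (2007), who proved that stable outcomes exist and characterized them by prices with rationing. Herings (2018) gives a related characterization. The equilibria of Section \ref{sc:eq} adapt this idea to strong stability. For one-to-one mixed markets, Sotomayor (2000) studied existence and the lattice property, and Hochst\"attler, Jin and Nickel (2005) found one stable outcome in time $O(n^4)$. Kawase and Sato (2026) select one outcome in markets with ties and gross substitutes.

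The earlier results that we know on optimizing over a non-convex stable set concern markets without wages. They cover choice functions (Faenza and Zhang 2023, Karzanov 2024) and strong stability with ties (Kunysz, Paluch and Ghosal 2016, Kunysz 2018). The existence test in item 2 extends that of Irving (1994). In the unified model of Roth and Sotomayor (1996), existence is an assumption.

Several of our tools are borrowed. The counting argument for the lattice property follows Fleiner (2003) and Hatfield and Milgrom (2005); see also Murota and Yokoi (2015) and Schlegel (2022). The function minimized in our algorithm is the Lyapunov function of Ausubel (2006), whose discrete convexity was used by Murota, Shioura and Yang (2016). That partial minimization preserves submodularity is due to Topkis (1978).

\section{Results without non-degeneracy conditions}

\subsection{Four facts about gross substitutes}
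For an \Mn-concave function $\varphi$ with $\varphi(\emptyset)=0$, let $V_\varphi(a)$ be the maximum of $\varphi(X)+a(X)$, and let $D_\varphi(a)$ be the family of maximizers. The function $V_\varphi$ is convex, and its subgradients at $a$ are the convex combinations of the incidence vectors of $D_\varphi(a)$. We use four known facts; see Murota (1996, 2003) and, for B, Hatfield and Milgrom (2005).
\begin{itemize}
\item[A.] A set of finite value is in $D_\varphi(a)$ if and only if it cannot be improved by adding, removing or swapping one element.
\item[B.] If $a\le a'$, $D_\varphi(a)=\{X\}$ and $D_\varphi(a')=\{Y\}$, then $|X|\le|Y|$, and every $e\in Y$ with $a_e=a'_e$ is in $X$.
\item[C.] Let $\varphi,\chi$ be two such functions with integer values, and put $\Phi(t)=V_\varphi(t)+V_\chi(-t)$. Then $\min_t\Phi(t)=\max_X(\varphi(X)+\chi(X))$, and a maximizer can be found in polynomial time.
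\item[D.] This $\Phi$ is an integral L$^\natural$-convex function. On a real box with integer corners it therefore has a least minimizer, which is an integer vector and can be found in polynomial time.
\end{itemize}
The sums $f=\sum_{q\in Q}f_q$ and $g=\sum_{p\in P}f_p$ are \Mn-concave on the subsets of $E$, because their terms have disjoint ground sets. Adding a linear function also preserves \Mn-concavity.

\subsection{Strongly stable outcomes as equilibria}\label{sc:eq}
We quote a wage on every contract, used or not, and allow the quote to be slightly illegal. Let
\[
\Omega=\{t\in\mathbb R^E: l_e-1\le t_e\le h_e+1 \text{ for all } e\}.
\]
Contract $e$ is \emph{closed to its worker} if $t_e<l_e$, and \emph{closed to its employer} if $t_e>h_e$.

\begin{defi}
A pair $(X,t)$ with $t\in\Omega$ is an \emph{equilibrium} if, for each agent $k$, the set $X_k$ maximizes his payoff at wages $t$ among the sets with no contract closed to him. We then call $t$ an \emph{equilibrium vector}.
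\end{defi}

\begin{propo}\label{pr:eq}
An outcome $(X,s)$ is strongly stable if and only if there is an equilibrium $(X,t)$ with $t=s$ on $X$.
\end{propo}
\begin{proof}
Given an outcome, define the \emph{reservation wage} of a contract $e$ with worker $q$ as $r_e=\pi_q-f_q(\{e\})$. It may be $+\infty$.

Suppose that $(X,s)$ is strongly stable. For a small $\eta>0$, let $t_e$ be the point of $[l_e-\eta,h_e+\eta]$ nearest to $r_e$. Then $t=s$ on $X$. A contract that is not closed to its worker has $t_e\le r_e$, so each worker chooses optimally.

Now let $Y\subseteq E_p$ contain no contract closed to $p$. The wages $\max(r_e,l_e)$ on $Y$ are legal. No worker loses by them, and those with $r_e<l_e$ gain. Hence they give $p$ at most $\pi_p$, and strictly less if some $r_e<l_e$. They differ from $t$ only on the contracts with $r_e<l_e$, and there by at most $\eta$. For small $\eta$, the set $Y$ therefore gives $p$ at most $\pi_p$ at wages $t$.

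Conversely, let $(X,t)$ be an equilibrium. The wages on $X$ are legal and all payoffs are nonnegative. Consider a deviation $(p,Y,s')$ in which nobody loses, and let $e\in Y$. If $t_e\ge l_e$, then $t_e\le r_e\le s'_e$. If $t_e<l_e$, then $t_e<s'_e$. In both cases $t_e\le s'_e\le h_e$, and $t_e<s'_e$ if the worker gains. So no contract of $Y$ is closed to $p$, and $Y$ gives him at most $\pi_p$ at wages $t$. As he does not lose, $s'=t$ on $Y$ and nobody gains.
\end{proof}

The \emph{regime} $R(t)$ is the set of those among the $2m$ conditions
\[
t_e\ge l_e,\qquad t_e>h_e\qquad(e\in E)
\]
that hold at $t$. It records which contracts are closed to whom. Writing $\vee$ and $\wedge$ for componentwise maximum and minimum, we have
\begin{equation}\label{eq:hom}
R(t\vee t')=R(t)\cup R(t'),\qquad R(t\wedge t')=R(t)\cap R(t').
\end{equation}

It is convenient to replace closing by a penalty. Fix an integer $M$ of polynomial length with
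\[
M>\max f+\max g+\sum_e(|l_e|+|h_e|+1).
\]
Given a regime $R$, obtain $a^R(t)$ from $t$ by subtracting $M$ on the contracts that $R$ closes to workers. Obtain $b^R(t)$ by adding $M$ on those that it closes to employers. Put $a(t)=a^{R(t)}(t)$ and $b(t)=b^{R(t)}(t)$. Then $(X,t)$ is an equilibrium if and only if
\[
X\in D_f(a(t))\cap D_g(-b(t)).
\]
The $e$th coordinates of $a(t)$ and $b(t)$ are strictly increasing functions of $t_e$.

\subsection{The lattice property}
\begin{lemma}\label{lm:swap}
Let $\varphi$ be \Mn-concave, $X\in D_\varphi(a)$, $X'\in D_\varphi(a')$ and $Z=\{e:a_e<a'_e\}$. Then $|X\cap Z|\le|X'\cap Z|$. If equality holds, then
\begin{align*}
X^\vee&:=(X'\cap Z)\cup(X\setminus Z)\in D_\varphi(a\vee a'),\\
X^\wedge&:=(X\cap Z)\cup(X'\setminus Z)\in D_\varphi(a\wedge a'),
\end{align*}
and $V_\varphi(a\vee a')+V_\varphi(a\wedge a')=V_\varphi(a)+V_\varphi(a')$.
\end{lemma}
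\begin{proof}
Let $\sigma_S$ be the vector that is $1$ on $S$ and $-1$ elsewhere. We perturb $a$ and $a'$ in three small steps, each much smaller than the one before.
\begin{enumerate}
\item On $Z$ only, add a positive multiple of $\sigma_X$ to $a$ and of $\sigma_{X'}$ to $a'$.
\item Outside $Z$ only, add the same positive multiple of $\sigma_X$ to both.
\item Add the same generic vector to both.
\end{enumerate}
The resulting vectors satisfy $\tilde a_e<\tilde a'_e$ exactly on $Z$. The only optimal set at $\tilde a$ is $X$, and the only optimal set at $\tilde a'$ agrees with $X'$ on $Z$. The only optimal set $Y$ at $\tilde a\vee\tilde a'$ belongs to $D_\varphi(a\vee a')$.

The vector $\tilde a\vee\tilde a'$ equals $\tilde a'$ on $Z$ and $\tilde a$ outside $Z$. Fact B therefore gives $Y\subseteq X^\vee$ and $|X|\le|Y|$. Hence $|X|\le|X^\vee|$, which is the stated inequality. Equality forces $Y=X^\vee$.

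For the meet, use $\sigma_{X'}$ in step 2. Now $X'$ is optimal at $\tilde a'$, and the optimal set at $\tilde a$ agrees with $X$ on $Z$. By Fact B, the optimal set at $\tilde a\wedge\tilde a'$ contains $X^\wedge$ and has at most $|X'|$ elements. In the case of equality $|X'|=|X^\wedge|$, so this set is $X^\wedge$.

It remains to prove the identity. Let $\delta=(a\vee a')-a$, which is positive exactly on $Z$. For $0<\theta<1$, take $Y\in D_\varphi(a+\theta\delta)$. The inequality already proved gives
\[
|X\cap Z|\le|Y\cap Z|\le|X'\cap Z|,
\]
and all three numbers are equal. Applying the meet statement to $Y$ and $X'$, we find that $(Y\cap Z)\cup(X'\setminus Z)$ is optimal at $(a\wedge a')+\theta\delta$. So the convex functions $V_\varphi(a+\theta\delta)$ and $V_\varphi((a\wedge a')+\theta\delta)$ of $\theta$ have the common subgradient $\delta(Y\cap Z)$. This holds for every $\theta\in(0,1)$, so they differ by a constant. Compare $\theta=0$ with $\theta=1$.
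\end{proof}

\begin{theo}\label{th:lattice}
Let $(X,t)$ and $(X',t')$ be equilibria, and define $X^\vee$ and $X^\wedge$ using $Z=\{e:t_e<t'_e\}$. Then $(X^\vee,t\vee t')$ and $(X^\wedge,t\wedge t')$ are equilibria. For every agent, the sum of his payoffs in these two equals the sum of his payoffs in the original two.
\end{theo}
\begin{proof}
The set $Z$ is exactly where $a(t)<a(t')$, and exactly where $-b(t')<-b(t)$. Lemma \ref{lm:swap} gives $|X_q\cap Z|\le|X'_q\cap Z|$ for every worker, and the reverse inequality for every employer. Summing over the workers gives $|X\cap Z|\le|X'\cap Z|$, and summing over the employers gives the reverse. So all these inequalities are equalities. Apply the rest of the lemma to each agent.
\end{proof}

Let $\RR$ be the family of regimes of equilibrium vectors. By \eqref{eq:hom} and Theorem \ref{th:lattice}, it is closed under union and intersection.

\subsection{The pieces}
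When the regime $R$ is held fixed, the penalties become part of the valuations and we have a market with free wages. Facts C and D apply to its function
\[
\Phi_R(t)=V_f(a^R(t))+V_g(-b^R(t)).
\]
Let $\XX_R$ be the family of maximizers of $f+g$ among the sets of contracts that $R$ closes to nobody. Let $W_R$ be the set of vectors in $\Omega$ that have regime $R$ and minimize $\Phi_R$ over $\mathbb R^E$.

Put $t_0=0$. The \emph{exchange inequalities} of a matching $X$ are
\begin{align*}
t_{e'}-t_e&\le f_k(X_k)-f_k(X_k-e+e')&&\text{for a worker }k,\\
t_e-t_{e'}&\le f_k(X_k)-f_k(X_k-e+e')&&\text{for an employer }k,
\end{align*}
where $e\in X_k\cup\{0\}$, $e'\in(E_k\setminus X_k)\cup\{0\}$, $e\ne e'$, and the right side is finite.

\begin{propo}\label{pr:piece}
The equilibria with regime $R$ form the product $\XX_R\times W_R$. For any $X\in\XX_R$, the set $W_R$ is defined by the bounds that describe $\Omega$ and $R$, together with those exchange inequalities of $X$ in which $e'$ is not closed to $k$.
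\end{propo}
\begin{proof}
For every $t$ and $X$, the number $\Phi_R(t)$ is at least the sum of the two penalized valuations of $X$. Equality holds exactly when $X$ is optimal for both sides. By Fact C, this happens exactly when $t$ minimizes $\Phi_R$ and $X$ maximizes the penalized sum. By the choice of $M$, the maximizers are the members of $\XX_R$. The second statement follows from Fact A.
\end{proof}

We call $\XX_R\times W_R$ the \emph{piece} of $R$. It is nonempty exactly when $R\in\RR$.

\section{The pieces can be described in polynomial time}

\begin{theo}\label{th:poset}
In polynomial time one can either find that there is no strongly stable outcome, or construct a poset $\Pi$ with at most $2m$ elements together with a lattice isomorphism from its ideals onto $\RR$.
\end{theo}

\subsection{Discretization}
By changing the unit of money, we may assume that all finite valuations and all bounds are \emph{even} integers. Round a vector by keeping each even integer coordinate and moving every other coordinate to the nearest odd integer. On each coordinate this map is monotone and commutes with adding an even integer. It therefore preserves all exchange inequalities. It also preserves $\Omega$ and the regime. So every regime in $\RR$ is the regime of an integer equilibrium vector.

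\subsection{Overview of the algorithm}
The procedure \Lift\ finds the least integer equilibrium vector above a given vector. It holds the regime fixed and raises wages as far as the resulting free market demands, but lets no wage go more than one unit past the boundary of the regime. If a boundary has been crossed, it updates the regime and repeats. It never passes an equilibrium vector, and the regime can grow only $2m$ times.

\subsection{The algorithm}
The input of \Lift\ is an integer vector $t\in\Omega$.
\begin{enumerate}
\item Put $R=R(t)$. Set the ceiling $c_e=l_e$ if $t_e<l_e$, and $c_e=h_e+1$ otherwise.
\item Let $t'$ be the least minimizer of $\Phi_R$ on the box $[t,c]$.
\item If $R(t')\ne R$, replace $t$ by $t'$ and return to step 1.
\item If $t'$ minimizes $\Phi_R$ over $\mathbb R^E$, output $t'$. Otherwise report failure.
\end{enumerate}
There are at most $2m+1$ rounds. Each takes polynomial time by Facts C and D.

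\subsection{Correctness of the algorithm}
\begin{lemma}\label{lm:below}
If $(X^*,t^*)$ is an equilibrium, $t^*$ is integral and $t^*\ge t$, then $t^*\ge t'$ after step 2.
\end{lemma}
\begin{proof}
Suppose that $Z=\{e:t'_e>t^*_e\}$ is nonempty. For $e\in Z$ we have $t_e\le t^*_e\le c_e-1$, so $R$ and $R(t^*)$ agree on $e$. On all contracts, $R\subseteq R(t^*)$. The points $x_\theta=t'-\theta 1_Z$ with $0\le\theta\le1$ lie in $[t,c]$. For $\theta<1$ it follows that $a^R(x_\theta)$ exceeds $a(t^*)$ exactly on $Z$, and that $b^R(x_\theta)$ exceeds $b(t^*)$ exactly on $Z$.

Let $X\in D_f(a^R(x_\theta))$ and $Y\in D_g(-b^R(x_\theta))$. By Lemma \ref{lm:swap},
\[
|Y\cap Z|\le|X^*\cap Z|\le|X\cap Z|.
\]
The convex function $\theta\mapsto\Phi_R(x_\theta)$ has the subgradient $|Y\cap Z|-|X\cap Z|\le0$ at each such $\theta$. Hence $x_1$ is also a minimizer on the box, which contradicts the choice of $t'$.
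\end{proof}

\begin{lemma}\label{lm:stop}
If $R(t')=R$ and there is an equilibrium $(X^*,t^*)$ with $t^*\ge t'$, then $t'$ minimizes $\Phi_R$ over $\mathbb R^E$.
\end{lemma}
\begin{proof}
Let $Z=\{e:t'_e<t^*_e\}$ and $z=|X^*\cap Z|$. Every $e\in Z$ has $t'_e<c_e$. This follows from $R(t')=R$ if $c_e=l_e$, and from $t^*\in\Omega$ if $c_e=h_e+1$.

Since $t'$ minimizes $\Phi_R$ on the box, $\Phi_R$ has a subgradient $x-y$ at $t'$ that is nonnegative on $Z$. Here $x$ is a convex combination of sets $X\in D_f(a(t'))$, and $y$ is one of sets $Y\in D_g(-b(t'))$. Lemma \ref{lm:swap} gives $|X\cap Z|\le z\le|Y\cap Z|$ for all these sets. Therefore
\[
z\ge x(Z)\ge y(Z)\ge z.
\]
So $x=y$ on $Z$, and every set with positive weight meets $Z$ in exactly $z$ contracts.

By the equality case of Lemma \ref{lm:swap}, each of these sets stays optimal at $t'$ when its part outside $Z$ is replaced by $X^*\setminus Z$. After this replacement the two convex combinations are equal. Thus $0$ is a subgradient of $\Phi_R$ at $t'$.
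\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poset}]
By Lemma \ref{lm:below}, every integer equilibrium vector above the input of \Lift\ stays above the current vector. An output is an equilibrium vector by Proposition \ref{pr:piece}, so it is the least one above the input. In case of failure there is none, by Lemma \ref{lm:stop}.

Run \Lift\ from the least point of $\Omega$. If it fails, there is no strongly stable outcome. Otherwise it returns a vector $t^0$, whose regime $R_0$ is the least member of $\RR$. For each condition $x\notin R_0$, raise the relevant coordinate of $t^0$ to the least integer that satisfies $x$, and run \Lift\ again. This either finds the least member $R_x$ of $\RR$ that contains $x$, or shows that no member contains $x$.

Let $\Pi$ consist of the distinct sets $R_x$, ordered by inclusion. Send an ideal $I$ of $\Pi$ to the union of $R_0$ and the members of $I$. This union lies in $\RR$. The inverse map sends $R\in\RR$ to $\{R_x:x\in R\setminus R_0\}$, because $x\in R$ if and only if $R_x\subseteq R$. Both maps preserve inclusion.
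\end{proof}

\subsection{An example of running the algorithm}
Return to Section \ref{sc:ex}, and write $t=(t_{11},t_{22},t_{12},t_{21})$. The first run of \Lift\ gives $t^0=(0,0,5,7)$. Both rigid contracts are closed to the workers, and the employers take everything.

To impose $t_{12}\ge6$, start from $(0,0,6,7)$. The first round leads to $(0,2,6,8)$, which opens the other rigid contract too. The second round stops at $(4,2,6,8)$, which supports the matching of welfare $28$. The poset $\Pi$ is a chain of two elements. Its three ideals give the lower rectangle, the isolated point and the upper rectangle, except that some sides of the rectangles are stable but not strongly stable.

\section{Optimizing over the strongly stable outcomes}
A \emph{linear objective} is a function
\[
J=\sum_{e\in X}w_e+\sum_{k\in P\cup Q}\omega_k\pi_k
\]
with integer coefficients of any sign. Examples are total welfare, the number of contracts, the payoff of any group of agents, and the indicator that a given pair is matched.

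\begin{theo}\label{th:opt}
Suppose that a strongly stable outcome exists. In polynomial time one can compute the infimum of $J$ over the strongly stable outcomes, and an outcome that attains this value and is a limit of strongly stable outcomes with the same matching.
\end{theo}
\begin{proof}
For $R\in\RR$, let $\psi(R)$ be the infimum of $J$ on the piece of $R$. By Proposition \ref{pr:eq}, we must minimize $\psi$ over $\RR$.

\emph{The function $\psi$ can be evaluated in polynomial time.} In an equilibrium, an agent's payoff is the best he can obtain at the quoted wages, so it depends on $t$ alone. Since the piece is a product, the two sums in $J$ can be minimized separately.

For the first sum, maximize $N(f+g)-w$ over the sets of contracts closed to nobody, where $N>\sum_e|w_e|$. Fact C does this, and the result is a set $X\in\XX_R$ of least weight. With $X$ fixed, the second sum is an affine function of $t$. As $W_R$ is nonempty, its closure is given by the system of Proposition \ref{pr:piece} with the strict bounds made weak. This is a linear program of polynomial size.

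\emph{The function $\psi$ is submodular.} Take any equilibria in the pieces of $R$ and $R'$. By Theorem \ref{th:lattice} and \eqref{eq:hom}, their join and meet lie in the pieces of $R\cup R'$ and $R\cap R'$. The sets $X^\vee$ and $X^\wedge$ together use each contract as often as $X$ and $X'$ do, and each agent's total payoff is unchanged. So the sum of the two values of $J$ is unchanged. Taking infima gives
\[
\psi(R\cup R')+\psi(R\cap R')\le\psi(R)+\psi(R').
\]

A submodular function on the ideals of a given poset can be minimized in polynomial time from an evaluation oracle (Gr\"otschel, Lov\'asz and Schrijver 1988, Chapter 10). Theorem \ref{th:poset} supplies the poset. For a minimizing $R$, return the set $X$ and the solution of the linear program above.
\end{proof}

If $J$ depends only on the matching, as total welfare does, then it is constant on $\{X\}\times W_R$ and the infimum is attained. When each piece has only one matching, we also recover the classical picture of rotations.

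\begin{coro}\label{co:rot}
Suppose that $\RR$ is nonempty and $|\XX_R|=1$ for every $R\in\RR$. One can compute a matching $X^0$ and vectors $d_\rho$, $\rho\in\Pi$, such that the matching of an ideal $I$ has incidence vector $1_{X^0}+\sum_{\rho\in I}d_\rho$. The convex hull of the strongly stable matchings is thus an affine image of a polytope defined by $O(m^2)$ inequalities.
\end{coro}
\begin{proof}
Let $x(I)$ be the incidence vector of the matching of $I$. Theorem \ref{th:lattice} gives $x(I\cup I')+x(I\cap I')=x(I)+x(I')$. Let $I_\rho$ be the least ideal containing $\rho$, and put $d_\rho=x(I_\rho)-x(I_\rho-\rho)$. If $\rho$ is maximal in $I$, the identity applied to $I-\rho$ and $I_\rho$ gives $x(I)=x(I-\rho)+d_\rho$. The formula follows by induction. Finally, the convex hull of the ideals is the set of $y\in[0,1]^\Pi$ with $y_\rho\ge y_{\rho'}$ whenever $\rho\le\rho'$.
\end{proof}

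{\bf Remark.} Theorems \ref{th:poset} and \ref{th:opt} also hold if wages must be integers. One keeps the original unit of money and uses only integer vectors $t$. Proposition \ref{pr:eq} then holds with $\eta=1$. Indeed, by Fact A an employer who can improve at wages $t$ can gain a whole unit while adding at most one contract, so he can pay its legal wage without loss. The linear programs, now with $t_e=l_e-1$ or $t_e=h_e+1$ on closed contracts, have integral optima because their constraints are integer bounds on differences.

\section{Introducing a non-degeneracy condition}
For ordinary stability some condition is needed. In the marriage model with ties, finding a largest stable matching is already NP-hard (Manlove et al.\ 2002).

\begin{defi}
The market is \emph{degenerate} if some matching has a chain of exchange inequalities
\[
t_{e_0}-t_{e_1}\le\kappa_1,\quad\dots,\quad t_{e_{r-1}}-t_{e_r}\le\kappa_r\qquad(r\ge1)
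\]
with the following properties. The $e_i\in E\cup\{0\}$ are distinct, the inner ones are contracts with $l_e<h_e$, and
\[
\kappa_1+\dots+\kappa_r=z_{e_0}-z_{e_r},
\]
where $z_0=0$ and $z_e\in\{l_e,h_e\}$ for a contract $e$.
\end{defi}

Any market with integer data becomes non-degenerate if the range of the $i$th contract is shifted by $i/(m+1)$, since the left side is then an integer and the right side is not.

In the RiFle game, give the flexible pairs endpoints too large and too far apart to occur in such an equation, and count staying single as a rigid pair. A degenerate chain is then an alternating path of flexible pairs between two rigid pairs. Its equation says that the agents inside the path receive the same forced total under two different matchings. So the non-degeneracy condition of Eriksson and Karlander implies ours.

\begin{theo}\label{th:nondeg}
In a non-degenerate market, an outcome is stable if and only if it is a limit of strongly stable outcomes with the same matching. Hence the closures of the pieces give all stable outcomes, and a stable outcome minimizing any linear objective can be found in polynomial time.
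\end{theo}
\begin{proof}
A deviation that violates stability still does so after a small change of the current wages, if the workers who keep their contracts keep their changed wages too. So a limit of strongly stable outcomes is stable.

Now let $(X,s)$ be stable, with reservation wages $r_e$. Define a regime $R$ and a vector $t$ as follows.
\begin{itemize}
\item If $e\notin X$ and $r_e<l_e$, close $e$ to its worker and put $t_e=l_e$.
\item If $e\notin X$ and $r_e\ge h_e$, close $e$ to its employer and put $t_e=h_e$.
\item Otherwise leave $e$ open to both and put $t_e=r_e$.
\end{itemize}
Then $t=s$ on $X$. Every contract not closed to its worker has $t_e\le r_e$, so the workers choose optimally. Suppose that an employer had a better set $Y$ with no contract closed to him. He could slightly raise the wages on the open contracts of $Y\setminus X$, and every worker of $Y\setminus X$ would then gain. This contradicts stability. So $X\in\XX_R$, and $t$ satisfies the system of Proposition \ref{pr:piece} with the strict bounds made weak.

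It suffices to show that $W_R$ is nonempty, for then $t$ lies in its closure. Suppose that it is empty. The system consists of bounds on differences, so it has a simple cycle of inequalities that includes a strict one and whose constants sum to zero. Every inequality of the cycle is tight at $t$. The strict one is a bound on a closed contract $e$, and $t_e$ is an endpoint of the range of $e$.

Follow the cycle from $e$, away from this bound. Stop at the first node that is $0$ or is a contract whose wage is an endpoint of its range. The bounds of $\Omega$ are not tight at $t$, so all inequalities passed are exchange inequalities. They are tight, and the inner contracts have wages strictly inside their ranges. They thus form a chain that makes the market degenerate, a contradiction.

The last claim follows from Theorem \ref{th:opt}.
\end{proof}

Eriksson and Karlander showed that in a non-degenerate RiFle game the payoff determines the matching. Corollary \ref{co:rot} therefore applies there, and gives a polynomial-size linear programming formulation of the stable matchings.

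\section{Utility functions}
Eriksson and Karlander ended by asking how utility functions could be included. For our optimization problem with indivisible money, there is an obstacle. Give each contract a positive integer \emph{rate} $\lambda_e$, so that an integer wage $s$ adds $\lambda_es$ to the worker's payoff and takes $\lambda_es$ from the employer's. When all rates are $1$, the remark after Corollary \ref{co:rot} gives a polynomial algorithm for strongly stable outcomes.

\begin{theo}\label{th:hard}
With integer wages and arbitrary rates, minimizing a linear objective over the strongly stable outcomes, or over the stable outcomes, is NP-hard. This holds even if every agent takes at most one contract.
\end{theo}
\begin{proof}
The reduction is in the spirit of Eisenbrand and Rothvo{\ss} (2009). Given integers $a_i$ and $b_i\ge2$ for $1\le i\le n$, it is NP-complete to decide whether some integer $x$ satisfies $x\not\equiv a_i\pmod{b_i}$ for all $i$ (Garey and Johnson 1979, problem AN2). Let $N=\prod_i b_i$ and $C=8N$.

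The pair $(p_0,q_0)$ can take payoffs $(C-4x,C+4x)$ for any integer $0\le x\le N$. For each $j=(i,\delta)$ with $\delta\in\{0,1\}$, a pair $(p_j,q_j)$ can take $(C-4y_j,C+4y_j)$ for any $y_j\equiv a_i+\delta\pmod{b_i}$ with $|y_j|\le N$. Call these the \emph{main} contracts. In addition, $(p_j,q_0)$ can divide $2C-2$, and $(p_0,q_j)$ can divide $2C-4b_i+2$, into any two nonnegative integers.

Suppose that all main contracts are used. The payoffs of $p_j$ and $q_0$ sum to $2C+4(x-y_j)$, and those of $p_0$ and $q_j$ sum to $2C-4(x-y_j)$. If $0\le x-y_j<b_i$, each pair has more than it could divide. Otherwise one of them falls short by at least $2$, and both its members can gain. So the outcome is stable, and also strongly stable, exactly when $0\le x-y_j<b_i$ for all $j$.

For each $x$ there is exactly one such outcome. In it, $y_{(i,0)}-y_{(i,1)}$ equals $b_i-1$ if $x\equiv a_i\pmod{b_i}$, and $-1$ otherwise. Take the objective $\sum_i(\pi_{q_{(i,0)}}-\pi_{q_{(i,1)}})$, and add weights so negative on the main contracts that every optimum uses all of them. Apart from these weights, the optimum is $-4n$ if and only if the incongruences have a solution.
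\end{proof}

\section{Concluding remarks}
By Theorem \ref{th:poset} and the construction of Irving and Leather, the pieces of a mixed market correspond to the stable matchings of a marriage market of polynomial size. By Proposition \ref{pr:piece}, each piece comes from a market with free wages. The two old models thus supply the two layers of the general one. In the assignment game there is a single piece, and in the marriage model each piece gives a single outcome.

The limit of one contract per worker was used only to translate between stability and equilibrium. Theorems \ref{th:lattice}, \ref{th:poset} and \ref{th:opt} therefore hold for the equilibria of many-to-many markets with gross substitutes on both sides.

Two questions remain open. We have not settled the complexity of optimization when money is divisible and the rates differ between pairs; the proof of Theorem \ref{th:lattice} carries over, but the pieces need no longer be convex. We also do not know whether the convex hull of the stable \emph{payoffs} of the RiFle game has a polynomial-size formulation, as that of the stable matchings does.

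\end{document}
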